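\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rt}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}[2]{[#1\,..\,#2]}

\begin{document}

\title{The pseudo-arc has no generic homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every conjugacy class in the homeomorphism group of the pseudo-arc is meager. Thus this group, which has the Rokhlin property by a theorem of Bice and Malicki, does not have the strong Rokhlin property. The proof combines Rosendal's criterion with a failure of weak amalgamation for finite digraphs that approximate homeomorphisms. In a certain open subset of the group, every such approximation has two refinements whose amalgam would wind the pseudo-arc around a circle infinitely many times. The refinements are built by means of a pumping argument of the kind used for finite automata.
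\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of whether the typical homeomorphisms of the pseudo-arc are all alike. For a compact metric space $X$, the group $\Homeo(X)$ is Polish in the topology of uniform convergence, and two of its elements define the same dynamical system exactly when they are conjugate. One says that $\Homeo(X)$ has the \emph{Rokhlin property} if some conjugacy class is dense, and the \emph{strong Rokhlin property} if some conjugacy class is comeager. Members of a comeager class are called \emph{generic homeomorphisms}.

Glasner--Weiss \cite{GW} established the Rokhlin property for the Cantor space and the Hilbert cube, and Kechris--Rosendal \cite{KR} found a generic homeomorphism of the Cantor space. For connected spaces, comeager classes are known in the group of increasing homeomorphisms of the arc (Hjorth \cite{Hj}), in the group of degree one homeomorphisms of the universal Knaster continuum (Iyer \cite{Iy}), and in the homeomorphism groups of the Cantor fan and the Lelek fan (Malicki \cite{Ma}).

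The pseudo-arc $P$ is a natural candidate for this list. It is the only nondegenerate chainable and hereditarily indecomposable continuum, it is homogeneous, and it is itself the generic continuum (Bing \cite{Bi48,Bi51a}). It also arises from a projective Fra\"iss\'e limit (Irwin--Solecki \cite{IS}). Large conjugacy classes in $\Homeo(P)$ were investigated by Kwiatkowska \cite{Kw2}. Her conjecture that there is a dense class was proved by Bice--Malicki \cite{BM}, and Po\'or--Solecki \cite{PS} then obtained a dense orbit for the diagonal conjugacy action on $\Homeo(P)^{\NN}$. To our knowledge, the existence of a comeager class has remained open. The pseudo-arc is not treated in \cite{Ma}, which names it as a subject for future work.

We show that \emph{all conjugacy classes in $\Homeo(P)$ are meager} (Theorem~\ref{th:main}).

Our strategy comes from \cite{Ma}. For countable structures, Ivanov \cite{Iv} and Kechris--Rosendal \cite{KR} tied generic automorphisms to weak amalgamation. Malicki obtained a counterpart for compacta. He describes open sets of homeomorphisms by finite digraphs, and uses Rosendal's criterion for comeager orbits to reduce the problem to amalgamating these digraphs up to an error measured by a fixed cover. He applies this principle to produce generic homeomorphisms. We apply it in the opposite direction, and we work with open sets directly, so the categorical formalism of \cite{Ma} will not be needed.

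Here is the obstruction. We consider homeomorphisms that are close to being extensions of a fixed zigzag map of the interval. Each point of $P$ then has an \emph{exit time} from one of the branches of that map, and a small conjugacy changes this time by at most $1$. As we move along a fine chain, starting at a fixed point, the exit time sets larger and larger records. We show that every finite approximation can be refined so that a certain continuous function changes sign precisely at the records lying in an arithmetic progression. This can be done for two interlaced progressions. In an amalgam of the two refinements, the two signs would change alternately, and so they would wind $P$ around a circle without bound. As in the classical argument that a spiral converging to a circle is not a continuous image of a chainable continuum, this is impossible.

The main difficulty is that infinitely many records must be controlled by one finite digraph, while the approximation to be refined is arbitrary. We first replace it with a \emph{staircase}, whose orbits of a given length can be arranged along a path. The parity condition that defines staircases is similar in spirit to the condition under which Kwiatkowska \cite{Kw1} amalgamates digraphs for the Cantor space. We then show that records can be pumped, by the method of the Myhill--Nerode theorem \cite{Ne}.

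Section 2 collects facts on walks and on the pseudo-arc, and explains how digraphs give rise to open sets of homeomorphisms. In Section 3, we define counters, which express the pattern of signs described above, and we prove that interlaced counters are incompatible. Section 4 is about staircases and pumping. In Section 5, we construct open sets of homeomorphisms that have counters. The main theorem is deduced in Section 6.

\section{Basic notions}

\subsection{Paths and walks}
We put $\NN=\{0,1,\ldots\}$, and write $\iv{i}{j}$ for an interval of integers. All graphs are finite and reflexive, so every vertex is adjacent to itself. A \emph{neighbor} is a distinct adjacent vertex. A \emph{path} of length $r$ is a copy of the ordered set $\iv{0}{r}$, in which $i,j$ are adjacent if $|i-j|\le 1$. In a product of graphs, two tuples are adjacent if they are adjacent in every coordinate.

A \emph{walk} in a graph is an adjacency-preserving map from a path into this graph. Its length is the length of its domain, and its \emph{subwalks} are its restrictions to intervals. A \emph{reparametrization} of a path is a walk in that path from the first vertex to the last. We denote composition by juxtaposition.

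The following is the discrete form of the mountain climbing theorem \cite{Ho}.

\begin{lemma}\label{le:climb}
Let $\alpha,\beta$ be walks in $\iv{0}{r}$ that start at $0$.
\begin{enumerate}
\item If both end at $r$, then $\alpha a=\beta b$ for some reparametrizations $a,b$ of their domains.
\item If the range of $\beta$ is contained in the range of $\alpha$, then $\alpha a=\beta b$ for some reparametrization $b$ of the domain of $\beta$, and some walk $a$ that starts at the first vertex of the domain of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Consider $\alpha(i)-\beta(j)$ on the product of the domains. This function is $\le 0$ on the left and top sides of the rectangle, and $\ge 0$ on the other two sides. A horizontal or vertical unit step changes it by at most $1$. Hence, no sequence of such steps joins the first pair of sides to the second pair without meeting a zero. By planar duality (the chessboard theorem), a walk through zeros joins the lower left corner to the upper right corner. Its coordinates are $a$ and $b$.

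(2): Stop $\alpha$ at its maximum, prolong $\beta$ up to this value, and apply (1). Then stop when $b$ first reaches the end of the original domain of $\beta$.
\end{proof}

A walk $\alpha$ \emph{factors through} a walk $\bar\alpha$ if $\alpha=\bar\alpha a$ for a reparametrization $a$ of the domain of $\bar\alpha$. The next lemma is the familiar removal of zigzags.

\begin{lemma}\label{le:reduce}
Every walk in $\iv{0}{r}$ factors through a walk of length at most $2r^2$.
\end{lemma}

\begin{proof}
Take a shortest $\bar\alpha$ through which the walk factors. It has no two equal consecutive values. Let $d_1,d_2,\ldots$ be the lengths of its maximal monotone runs. If $d_{i-1}\ge d_i\le d_{i+1}$, then these three runs factor through one run of length $d_{i-1}-d_i+d_{i+1}$, contrary to minimality. So $(d_i)$ consists of a strictly increasing sequence followed by a strictly decreasing one. Thus there are at most $2r$ runs, each of length at most $r$.
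\end{proof}

A \emph{marked walk} is a pair $(\alpha,E)$, where $E$ is a subset of the domain of the walk $\alpha$. It factors through $(\bar\alpha,\bar E)$ if $\alpha=\bar\alpha a$ and $E=a^{-1}(\bar E)$ for a reparametrization $a$.

\begin{remark}\label{re:sync}
Suppose that $(\alpha,E)$ and $(\alpha',E')$ factor through the same marked walk. By Lemma~\ref{le:climb}(1), there are reparametrizations $a,a'$ such that $\alpha a=\alpha'a'$ and $a^{-1}(E)=a'^{-1}(E')$.
\end{remark}

\subsection{The pseudo-arc}
We fix a metric $d$ on $P$, and put $G=\Homeo(P)$. We will use the following known facts.
\begin{enumerate}
\item[(P1)] Every point of $P$ is an end point \cite{Bi51b}. That is, for all $e\in P$ and $\delta>0$ there is a continuous surjection $\varphi\colon P\to[0,1]$ with $\varphi(e)=0$ whose fibers have diameter less than $\delta$.
\item[(P2)] Every continuous map $P\to P$ has a fixed point \cite{Ha}.
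\item[(P3)] If $\psi_0,\psi_1$ are continuous surjections from $P$ onto the same compact interval, and $\delta>0$, then $|\psi_0k-\psi_1|<\delta$ for some $k\in G$ (see \cite{IS}, or \cite[Theorem 4.25]{Ku}).
\item[(P4)] Every continuous map from a closed subset of $P$ into $\RR^2\setminus\{0\}$ has a continuous argument.
\end{enumerate}
The last fact holds for all chainable continua: one chooses the argument on the links of a fine chain, one after another.

\subsection{Digraphs and open sets}
We regard the range of a walk $\Gamma$ in $X\times X$ as a digraph on $X$, and we denote this range also by $\Gamma$.

\begin{proposition}\label{pr:realize}
Let $\varphi\colon P\to[0,r]$ be a continuous surjection, where $r\ge1$ is an integer. Let $X=\iv{0}{\mu}$, let $\psi\colon X\to\iv{0}{r}$ be a surjective walk, and let $\Gamma$ be a walk in $X\times X$ from $(0,0)$ to $(\mu,\mu)$. There are non-empty closed sets $F_v$, $v\in X$, that cover $P$, and a non-empty open $\WW\subseteq G$, such that
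\begin{enumerate}
\item $F_v\cap F_w=\emptyset$ if $|v-w|>1$, and $|\varphi-\psi(v)|\le1$ on $F_v$,
\item if $h\in\WW$ and $x\in F_v$, then $hx\in F_w$ for some $w$ with $(v,w)\in\Gamma$,
\item all fixed points of every $h\in\WW$ lie in $F_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(-v,w)$ and $(v,-w)$, for $(v,w)\in\Gamma$, form a walk $\Gamma'$ from $(-\mu,\mu)$ to $(\mu,-\mu)$. Extend $v\mapsto\psi(|v|)$ linearly to $\tilde\psi\colon[-\mu,\mu]\to[0,r]$. By (P3), there is a continuous surjection $\eta\colon P\to[-\mu,\mu]$ with $|\tilde\psi\eta-\varphi|<1/3$. Put
\[
B_v=[v-\tfrac23,v+\tfrac23],\qquad F_v=\eta^{-1}(B_v\cup B_{-v}).
\]
Then (1) holds.

Let $\Omega$ consist of all $(a,b)\in[-\mu,\mu]^2$ such that, for every integer $v$ with $a\in B_v$, there is $w$ with $(v,w)\in\Gamma'$ and $b\in\operatorname{int}B_w$. This set is open in the square, so
\[
\WW=\{h\in G:(\eta x,\eta hx)\in\Omega\text{ for all }x\in P\}
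\]
is open. It satisfies (2). If $h\in\WW$ and $hx=x$, then $\eta x\in B_v\cap B_w$ for some $(v,w)\in\Gamma'$. Now $|v-w|\le1$ and $vw\le0$, so $v=0$ or $w=0$. This gives (3).

Finally, we show that $\WW\neq\emptyset$. If $(v,w),(v',w')$ are consecutive in $\Gamma'$, then $\Omega$ contains the polygonal line with vertices
\[
(v,w),\quad(v,\tfrac{w+w'}2),\quad(v',\tfrac{w+w'}2),\quad(v',w').
\]
Hence, there is a continuous curve $(\gamma_0,\gamma_1)\colon[0,r]\to\Omega$ with both coordinates onto $[-\mu,\mu]$. By (P3), we can choose $k_i\in G$ with $\eta k_i$ so close to $\gamma_i\varphi$, $i=0,1$, that $(\eta k_0,\eta k_1)$ takes values in $\Omega$. Then $k_1k_0^{-1}\in\WW$.
\end{proof}

\section{Exit times and counters}

For the rest of the paper, we fix a continuous surjection $p\colon P\to[0,1]$, and put $\eps=1/1000$. Let $\chi\colon[0,1]\to[0,1]$ be the map that sends $j/20$ to $0$ for even $j$, and to $1$ for odd $j$, and is linear between these points. The set
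\[
\UU=\{h\in G:|p(hx)-\chi(px)|<\eps\text{ for all }x\in P\}
\]
is open, and it is non-empty by (P3).

The letter $\Delta$ will stand for one of the intervals $[\frac4{20},\frac5{20}]$ and $[\frac{15}{20},\frac{16}{20}]$. Note that $\chi$ sends one endpoint of $\Delta$ to $0$, and the other to $1$. The \emph{exit time} of a sequence $(a_t)_{t\in\NN}$ of reals is the least $t$ with $a_t\notin\Delta$, or $\infty$ if there is none. For $h\in\UU$ and $x\in P$, let $\ex_h(x)$ be the exit time of $(p(h^tx))_t$.

\begin{lemma}\label{le:exit}
Let $h\in\UU$, and suppose that $|a_t-p(h^tx)|<\eps$ for all $t\in\NN$. Then $\ex_h(x)$ and the exit time of $(a_t)$ are either both infinite, or differ by at most $1$.
\end{lemma}

\begin{proof}
Suppose that they differ, and let $t$ be the smaller one. Exactly one of $a_t$ and $p(h^tx)$ is in $\Delta$, so $p(h^tx)$ is within $\eps$ of an endpoint of $\Delta$. Therefore $p(h^{t+1}x)$ and $a_{t+1}$ are within $22\eps$ of $\{0,1\}$, and neither is in $\Delta$.
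\end{proof}

Let $\nu,N$ be positive integers. A \emph{$(\Delta,\nu,N)$-counter} for $h\in\UU$ is a continuous function $\Theta\colon P\to[0,\infty]$ with the following properties, where $\ell$ ranges over $\NN$:
\begin{enumerate}
\item[(C1)] $\Theta$ vanishes at all fixed points of $h$, and it takes the value $\infty$;
\item[(C2)] some continuous $c\colon P\to[-1,1]$ equals $\cos\pi\Theta$ wherever $\Theta$ is finite;
\item[(C3)] if $\Theta(x)\le\ell$, then $\ex_h(x)\le\nu+2\ell N+1$;
\item[(C4)] if $\ell<\Theta(x)<\ell+1$, then $|\ex_h(x)-(\nu+2\ell N)|\le1$.
\end{enumerate}

\begin{proposition}\label{pr:incompatible}
Let $N\ge4$. Suppose that $h_0\in\UU$ has a $(\Delta,\nu,N)$-counter, and $h_1\in\UU$ has a $(\Delta,\nu+N,N)$-counter. Then there is no $k\in G$ such that $h_1=kh_0k^{-1}$ and $|pk-p|<\eps$.
\end{proposition}

\begin{proof}
Suppose that $k$ exists. Let $\Theta_0,\Theta_1$ be the counters, and let $c_0,c_1$ be given by (C2). Since $p(h_1^tkx)=p(kh_0^tx)$, Lemma~\ref{le:exit} shows that $\ex_{h_0}(x)$ and $\ex_{h_1}(kx)$ are both infinite, or differ by at most $1$.

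Put $\Phi(x)=(\Theta_0(x),\Theta_1(kx))$, and suppose that $\Phi(x)=(a,b)$ is finite. If $\ell<a<\ell+1$, then $\ex_{h_1}(kx)$ is within $2$ of $\nu+2\ell N$. As $N\ge4$, condition (C4) for $\Theta_1$ shows that $b$ is an integer, and (C3) shows that $b\ge\ell$. Similarly, if $\ell<b<\ell+1$, then $\ex_{h_0}(x)$ is within $2$ of $\nu+(2\ell+1)N$, so $a$ is an integer and $a\ge\ell+1$. Thus, all finite values of $\Phi$ lie in
\[
\Upsilon=\bigcup_{j\in\NN}(V_j\cup H_j),\qquad V_j=\{j\}\times[0,j],\quad H_j=[0,j+1]\times\{j\}.
\]
In the sequence $V_0,H_0,V_1,H_1,\ldots$, only consecutive terms meet, and they meet in the single points $(j,j)$ and $(j+1,j)$. So $\Upsilon$ is a tree.

The map $(a,b)\mapsto(\cos\pi a,\cos\pi b)$ sends $\Upsilon$ into the boundary of the square $[-1,1]^2$. Since $\Upsilon$ is simply connected, this map has a continuous argument $\vartheta$ on $\Upsilon$. The segments from $(j,j)$ through $(j+1,j)$ to $(j+1,j+1)$ are sent to a counterclockwise half-turn. Hence
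\[
\vartheta(j,j)-\vartheta(0,0)=j\pi.
\]
Let $Y$ be the closed set of all $x\in P$ such that $(c_0(x),c_1(kx))$ is on the boundary of the square. By (P4), the map $(c_0,c_1k)$ has a continuous argument $\vartheta'$ on $Y$. It is bounded, because $Y$ is compact.

By (P2), $h_0$ has a fixed point $e$. Then $h_1$ fixes $ke$, so $\Phi(e)=(0,0)$. Fix $j\in\NN$. The closed set $\Phi^{-1}([0,j+1]^2)$ is a proper subset of $P$ by (C1). By the boundary bumping theorem, the component $K$ of $e$ in this set contains a point where a coordinate of $\Phi$ equals $j+1$. So the connected set $\Phi(K)\subseteq\Upsilon$ leaves $V_0\cup H_0\cup\dots\cup V_j$, and therefore contains $(j,j)$. Also $K\subseteq Y$, and $\vartheta'-\vartheta\Phi$ is constant on $K$, being continuous with values in $2\pi\mathbb Z$. Thus $\vartheta'$ takes two values that differ by $j\pi$. As $j$ was arbitrary, this is a contradiction.
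\end{proof}

\section{Staircases and their orbits}

In this and the next section, we fix a non-empty open set $\UU'\subseteq\UU$.

\subsection{Staircases}
Let $I=\iv{0}{r}$, with $r$ even, and let $R$ be a path, identified with an initial segment of $\NN$. A \emph{staircase} is a walk $(f,g)\colon R\to I\times I$, with $f$ and $g$ surjective, such that
\begin{enumerate}
\item[(S1)] each step changes exactly one of $f$ and $g$;
\item[(S2)] if $f(s)$ is even, then $g(s)$ is even, and both are even at the two ends of $R$;
\item[(S3)] if $s$ is not an end of $R$, then $g(s-1)$ and $g(s+1)$ are the two numbers $g(s)\pm1$ whenever $g(s)$ is odd, and $f(s-1)$ and $f(s+1)$ are the two numbers $f(s)\pm1$ whenever $f(s)$ is even;
\item[(S4)] the values at $s=0,1,2$ are $(0,0),(1,0),(1,1)$, and $f(s)\ge1$, $g(s)\ge2$ for $s\ge3$.
\end{enumerate}
Thus, horizontal runs lie at even heights, and vertical runs lie over odd abscissae.

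\begin{proposition}\label{pr:staircase}
There are a staircase $(f,g)\colon R\to I\times I$, a continuous surjection $\varphi\colon P\to[0,r]$, and a function $\bar p\colon I\to[0,1]$ such that
\begin{enumerate}
\item $\UU'$ contains every $h\in G$ with the following property: for each $x\in P$ there is $s\in R$ with $|\varphi(x)-f(s)|\le1$ and $|\varphi(hx)-g(s)|\le1$,
\item $|\bar p(i)-p(x)|<\eps$ whenever $|\varphi(x)-i|\le1$,
\item $|\bar p(i)-\bar p(i+1)|<\eps$ for $i<r$, and $|\bar pg-\chi\bar pf|<\eps$ on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $h_0\in\UU'$ and a fixed point $e$ of $h_0$. Choose an open neighborhood $U\subseteq P^2$ of the graph of $h_0$ such that $|p(y)-\chi(px)|<\eps$ for $(x,y)\in U$, and every homeomorphism with graph in $U$ belongs to $\UU'$. Let $\varphi_0\colon P\to[0,1]$ be as in (P1), and let $K$ be the image of the graph of $h_0$ under $\varphi_0\times\varphi_0$. If the fibers of $\varphi_0$ are small enough, then $p$ varies by at most $\eps/2$ on each of them, and the preimage of $K$ lies in $U$. By compactness, the continuum $K$ has a connected open neighborhood $U'$ in $[0,1]^2$ whose preimage lies in $U$. Choose a curve $\gamma$ in $U'$ that starts at $(0,0)\in K$, touches the top side of the square, and ends on its right side.

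Let $r$ be even, and consider the lattice $\{1,3,\ldots,r-1\}\times\{2,4,\ldots,r\}$. Follow the curve $r\gamma$ by a sequence of lattice points, each differing from the previous one by $2$ in exactly one coordinate. We can do this at a distance bounded independently of $r$, starting at $(1,2)$, visiting height $r$, and ending at some $(r-1,i)$. Insert the midpoints of the steps, put $(0,0),(1,0),(1,1)$ in front, and put $(r,i)$ at the end. The result is a staircase.

Let $\varphi=r\varphi_0$, choose $x_i\in\varphi^{-1}(i)$, and put $\bar p(i)=p(x_i)$. For large $r$, all points of $[0,r]^2$ within $1$ of the staircase in each coordinate lie in $rU'$. This gives (1), and the second part of (3). By compactness, (2) also holds for large $r$, and it implies the first part of (3).
\end{proof}

We fix these objects, and we choose $\Delta$ at distance at least $1/4$ from $\bar p(0)$. Put
\[
D=\{i\in I:\bar p(i)\in\Delta\}.
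\]
Call $i\in I$ \emph{low} if $\bar p(i)<1/10$, and \emph{high} if $\bar p(i)>9/10$. A walk in $I$ is \emph{wide} if it visits a low vertex and a high vertex. Every wide walk visits $D$.

\begin{lemma}\label{le:D}\leavevmode
\begin{enumerate}
\item If $f(s)\in D$ has a neighbor outside $D$, then $g(s)\notin D$.
\item If $\alpha$ is a walk in $R$ and $f\alpha$ is wide, then $\alpha$ has a subwalk $\be$ such that $f\be$ stays in $D$ and $g\be$ is wide.
\item There is $\rho_0\in R$ such that $f$ avoids $D$ on $\iv{0}{\rho_0}$, and $g$ is wide on $\iv{0}{\rho_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:staircase}(3), $\bar pf$ changes by less than $\eps$ at each step. Moreover, if $\bar pf(s)$ is within $\eps$ of $j/20$, then $g(s)$ is low for even $j$, and high for odd $j$. This gives (1). For (2), take a subwalk along which $\bar pf$ crosses $\Delta$ from one side to the other, keeping only the part inside $\Delta$.

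For (3), let $\rho_0$ be the least $s$ with $|\bar pf(s)-\bar p(0)|\ge1/10$. It exists because $f$ is onto $I$, and $\bar p$ takes values within $\eps$ of $0$ and of $1$. On $\iv{0}{\rho_0}$, the function $\bar pf$ avoids $\Delta$, and comes within $\eps$ of two consecutive multiples of $1/20$.
\end{proof}

Given $\rho_t$, let $\rho_{t+1}$ be the largest element of $R$ such that
\begin{equation}\label{eq:rho}
f(\iv{0}{\rho_{t+1}})=g(\iv{0}{\rho_t}).
\end{equation}
The sets $f(\iv{0}{\rho_0})$ and $g(\iv{0}{\rho_0})$ are initial segments of $I$, and only the second one meets $D$. Hence $\rho_1\ge\rho_0$. By induction, $(\rho_t)$ is non-decreasing, so it is eventually constant.

\subsection{Orbits}
For $n\ge1$, let $O_n$ be the induced subgraph of $R^n$ whose vertices are the words $w=w_0\ldots w_{n-1}$ with $g(w_t)=f(w_{t+1})$ for all $t<n-1$. The \emph{labels} of $w$ are
\[
\lambda_t(w)=f(w_t)\quad(t<n),\qquad\lambda_n(w)=g(w_{n-1}).
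\]
By (S2), all odd labels of $w$ come before all even ones. We call $w$ \emph{odd} if all its labels are odd, or equivalently, if $\lambda_n(w)$ is odd. We write $w|m$ for the prefix of length $m$. Let $J_n$ be the connected component of the word $\rt=0\ldots0$ in $O_n$.

\begin{lemma}\label{le:path}
Neighbors in $O_n$ differ in exactly one label, and $J_n$ is a path with first vertex $\rt$. Every odd $w\in O_n$ has two neighbors, and their last labels are $\lambda_n(w)\pm1$.
\end{lemma}

\begin{proof}
Let $\lambda_t$ be the first label in which neighbors $w,w'$ differ; it exists by (S1). Suppose that $t<n$. Then $\lambda_{t+1}(w)=\lambda_{t+1}(w')$ by (S1). This label is even, because one of $\lambda_t(w)$, $\lambda_t(w')$ is. So all later labels of both words are even. As they differ by at most $1$, they coincide. In particular, $w$ and $w'$ can differ only in the letters with indices $t-1$ and $t$.

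Let $w$ have exactly $j$ odd labels. A neighbor can differ from $w$ only in $\lambda_{j-1}$ or in $\lambda_j$. If $1\le j\le n$, then in either case $w_{j-1}$ is changed, and by (S3) its new value determines the other changed letter, if there is one. If $j=0$, only $w_0$ can be changed, and if $j=n+1$, only $w_{n-1}$. Thus, $w$ has at most two neighbors, and $\rt$ has at most one. The last assertion follows from (S1)--(S3).
\end{proof}

A vertex of $O_n$ is a \emph{survivor} if all its labels are in $D$.

\begin{lemma}\label{le:first}
For every $n\ge1$, the path $J_n$ contains a survivor. Let $z$ be the first one, and let $z^-$ be its predecessor. Then
\begin{enumerate}
\item $w_t\le\rho_{t+1}$ for all $t<n$ and all $w\in J_n$ with $w\le z$,
\item $\lambda_t(z^-)\in D$ for $t<n$, and $\lambda_n(z^-)\notin D$,
\item $z|m$ is odd for $1\le m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, we construct a walk $\alpha_n$ in $O_n$ that starts at $\rt$, has first letter at most $\rho_1$ throughout, and has a subwalk along which $\lambda_0,\ldots,\lambda_{n-1}$ stay in $D$ while $\lambda_n$ is wide. By \eqref{eq:rho} and Lemma~\ref{le:D}, we can let $\alpha_1$ run through $\iv{0}{\rho_1}$. Given $\alpha_n$, Lemma~\ref{le:climb}(2) provides a reparametrization $b$, and a walk $a$ in $R$ starting at $0$, such that $\lambda_n\alpha_nb=fa$. By Lemma~\ref{le:D}(2), $\alpha_{n+1}=(\alpha_nb,a)$ is as required.

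The walk $\alpha_n$ visits a survivor, so it visits every $w\le z$. This proves (1) for $t=0$. For each $t$, the letters $w_t$, $w\le z$, form an initial segment of $R$. So the general case follows by induction from \eqref{eq:rho}.

As $0\notin D$, we have $z\neq\rt$. The words $z$ and $z^-$ differ in a single label $\lambda_t$, and $\lambda_t(z^-)\notin D$. If $t<n$, then Lemma~\ref{le:D}(1) gives $\lambda_{t+1}(z)\notin D$, which is false. So $t=n$, and (2) holds. One of $z,z^-$ has an odd last label, so their common labels are all odd. This gives (3).
\end{proof}

\subsection{Pumping}
For an odd $u\in O_m$ and a walk $\alpha$ in $J_m$, consider the marked walk
\[
M(u,\alpha)=(\lambda_m\alpha,\ \alpha^{-1}(u)).
\]

\begin{lemma}\label{le:types}
There is a finite set $\MM$ of marked walks in $I$ such that $M(u,\alpha)$ factors through a member of $\MM$, for all $m$, $u$ and $\alpha$ as above.
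\end{lemma}

\begin{proof}
It suffices to factor $M(u,\alpha)$ through a marked walk whose length is bounded in terms of $r$. If $u\notin J_m$, nothing is marked, and Lemma~\ref{le:reduce} applies.

Otherwise, $u$ cuts $J_m$ into two paths that meet at $u$. Apply Lemma~\ref{le:reduce} to $\lambda_m$ on each of them. We get $\lambda_m=\bar\lambda a$, where $a\colon J_m\to L$ is a reparametrization of a path of length at most $4r^2$, with $a(w)\le a(u)$ for $w\le u$, and $a(w)\ge a(u)$ for $w\ge u$.

We claim that $a(w)=a(u)$ only for $w=u$. Any such $w$ is odd, since $\lambda_m(w)=\lambda_m(u)$. By Lemma~\ref{le:path}, $\lambda_m$ takes three distinct values on $w$ and its neighbors. But if $w\neq u$, these vertices lie in one of the two parts of $J_m$, so $a$ takes at most two values on them. This proves the claim.

By Lemma~\ref{le:reduce}, $a\alpha$ factors through a walk $\bar\alpha$ in $L$ of length at most $2(4r^2)^2$. By the claim, $M(u,\alpha)$ factors through $(\bar\lambda\bar\alpha,\bar\alpha^{-1}(a(u)))$.
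\end{proof}

A word of length $n$ is a \emph{barrier} if every walk in $O_n$ from $\rt$ to a survivor passes through it. By Lemma~\ref{le:path}, the first survivor in $J_n$ is a barrier.

\begin{proposition}\label{pr:pump}
For some $n$, the first survivor $z\in J_n$ can be written as $z=uyv$, where $m=|u|\ge1$, $N=|y|\ge4$ and $|v|\ge1$, so that the following holds. Let $W$ be the part of $J_n$ from $\rt$ to $z^-$. Then
\begin{enumerate}
\item $uy^kv$ is a barrier for every $k\ge1$,
\item there is a walk $C$ in $W\times W$ from $(\rt,\rt)$ to $(z^-,z^-)$ such that all $(w,w')\in C$ satisfy
\[
\lambda_{m+N}(w)=\lambda_m(w'),\qquad w|(m+N)=uy\ \Longrightarrow\ w'|m=u.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For an odd word $u$, let $\tau(u)$ be the set of all members of $\MM$ through which $M(u,\alpha)$ factors for some walk $\alpha$ in $J_{|u|}$ from $\rt$ to a survivor.

We claim that if $\tau(u)=\tau(u')$, then, for every non-empty word $v$, the word $uv$ is a barrier iff $u'v$ is. Suppose that some walk from $\rt$ to a survivor avoids $uv$. Write it as $(\alpha,\beta)$, where $\alpha$ consists of the first $|u|$ letters. Then $\alpha$ also runs from $\rt$ to a survivor. So there is a walk $\alpha'$ in $J_{|u'|}$, from $\rt$ to a survivor, such that $M(u,\alpha)$ and $M(u',\alpha')$ factor through the same member of $\MM$. Let $a,a'$ be given by Remark~\ref{re:sync}. The last labels of $\alpha a$ and $\alpha'a'$ agree, so $(\alpha'a',\beta a)$ is a walk in $O_{|u'v|}$. It runs from $\rt$ to a survivor. Since $\alpha'a'$ equals $u'$ exactly when $\alpha a$ equals $u$, it avoids $u'v$. The claim follows by symmetry.

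For $1\le i<n$, the prefix $z|i$ is odd, and $w\mapsto w|i$ is a walk $\alpha_i\colon W\to J_i$. Assign to $i$ the set $\tau(z|i)$, together with a member of $\MM$ through which $M(z|i,\alpha_i)$ factors. If $n$ is large, there are indices $m$ and $m+N$, with $N\ge4$, that receive the same data. They define a decomposition $z=uyv$.

By the claim, $u(y^kv)$ is a barrier iff $(uy)(y^kv)$ is. So (1) follows by induction from the case $k=1$. Remark~\ref{re:sync}, applied to $M(u,\alpha_m)$ and $M(uy,\alpha_{m+N})$, gives (2).
\end{proof}

\section{Open sets of homeomorphisms with counters}

We keep the notation of Section 4, including that of Proposition~\ref{pr:pump}. Fix an integer $\kappa\ge3$ so large that, for
\[
\nu=n+(\kappa-1)N,
\]
the sequence $(\rho_t)$ is constant from $t=\nu-1$ on. We will construct a non-empty open subset of $\UU'$ whose elements have $(\Delta,\nu,N)$-counters. The counter will pass from $\ell$ to $\ell+1$ at a point placed just before the barrier $uy^{\kappa+2\ell}v$.

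\subsection{Laps and tracks}
For $1\le k\le\infty$, let $j_k(0),j_k(1),\ldots$ be the sequence
\[
0,\ldots,m-1,\ \underbrace{m,\ldots,m+N-1}_{\text{repeated $k$ times}},\ m+N,\ldots,n-1,
\]
where the last part is absent for $k=\infty$. For finite $k$, the letter of $uy^kv$ with index $t$ is $z_{j_k(t)}$. We have $j_k(t)\le t$, and $j_k(t)=j_\infty(t)$ for $t<m+kN$. We say that $j_k$ \emph{jumps} at $t$ if $j_k(t)=m+N-1$ and $j_k(t+1)=m$.

For $\ell\in\NN$, put
\[
k_\ell=\kappa+2\ell,\qquad n_\ell=|uy^{k_\ell}v|=\nu+2\ell N,\qquad t_\ell=4N\lfloor\ell/2\rfloor+1,
\]
and let $k_\infty=n_\infty=\infty$. As $\kappa\ge3$, we have
\begin{equation}\label{eq:times}
t_\ell<m+k_\ell N,\qquad t_\ell\le t_{\ell+1}<n_\ell.
\end{equation}

A \emph{lap} is a copy of the following path: first the vertices $(-,w)$, $w\in W$, in increasing order, then a \emph{middle vertex} $(*,z^-)$, and then the vertices $(+,w)$, $w\in W$, in decreasing order. The first coordinate of a vertex is its \emph{sign}. Laps will be numbered by elements of $\NN\cup\{\infty\}$. We reverse the order of those with odd numbers.

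For $t\in\NN$, the \emph{track} $T_t$ is the path obtained by placing one after another
\begin{itemize}
\item a vertex $o_t$,
\item the laps with numbers $\ell\in\NN$ such that $t_\ell\le t<n_\ell$, in increasing order of $\ell$,
\item a lap with number $\infty$,
\item a vertex $o'_t$.
\end{itemize}
Define $\sigma\colon T_t\to R$ by $\sigma(o_t)=\sigma(o'_t)=0$, and by
\[
\sigma(\iota,w)=w_{j_{k_\ell}(t)}\quad\text{for $(\iota,w)$ in lap $\ell$.}
\]
This is a walk that vanishes at the ends of all laps. By Lemma~\ref{le:first}(1), $\sigma\le\rho_{t+1}$ on $T_t$.

Lap $\ell$ of $T_t$ is \emph{expiring} if $t=n_\ell-1$. Only the first lap of a track can be expiring. We prescribe the following \emph{arrows} from $T_t$ to $T_{t+1}$.
\begin{enumerate}
\item[(A1)] There are arrows from $o_t$ to $o_{t+1}$, and from $o'_t$ to $o'_{t+1}$.
\item[(A2)] Suppose that lap $\ell\le\infty$ of $T_t$ is not expiring. There is an arrow from its vertex $(\iota,w)$ to the vertex $(\iota,w')$ of lap $\ell$ of $T_{t+1}$ if either $j_{k_\ell}$ does not jump at $t$ and $w'=w$, or it jumps at $t$ and $(w,w')\in C$.
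\item[(A3)] Suppose that $t=4Ni$, so that laps $2i$ and $2i+1$ first appear in $T_{t+1}$. For each arrow in (A2) that ends in lap $\infty$, there are also arrows from the same vertex to the vertices with the same name $(\iota,w')$ in the two new laps.
\end{enumerate}
Arrows preserve signs. By Proposition~\ref{pr:pump}(2) and \eqref{eq:times}, every arrow $(\xi,\xi')$ satisfies
\begin{equation}\label{eq:arrow}
g\sigma(\xi)=f\sigma(\xi').
\end{equation}

\subsection{The digraph}
Put $q=n_1$ and $Q=q+4N$. For $t\ge q$, the renumbering $\ell\mapsto\ell+2$ identifies $T_t$ with $T_{t+4N}$, and this identification respects $\sigma$ and the arrows. We identify these tracks. Let $t^+=t+1$ for $t<Q-1$, and let $(Q-1)^+=q$, so that arrows go from $T_t$ to $T_{t^+}$. Let $X=\iv{0}{\mu}$ be the concatenation
\[
X=S_0\,T_0\,S_1\,T_1\cdots S_{Q-1}\,T_{Q-1}\,S_Q.
\]
Here, for $t<Q$, $S_t$ is a path along which $\sigma$ takes the values $0,1,\ldots,\rho_t,\ldots,1,0$. The path $S_Q$ is defined in the same way, with $\max R$ in place of $\rho_t$. Then $\sigma\colon X\to R$ is a surjective walk.

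A vertex is \emph{free} if it lies in some $S_t$ or in an expiring lap. We put an arrow from each free $\xi$ to every $\xi'\in X$ that satisfies \eqref{eq:arrow}. The other vertices have only the outgoing arrows (A1)--(A3).

\begin{lemma}\label{le:Gamma}
There is a walk $\Gamma$ in $X\times X$ from $(0,0)$ to $(\mu,\mu)$ that consists of arrows.
\end{lemma}

\begin{proof}
Call $\xi\in X$ a \emph{root} if $\sigma(\xi)=0$. There is an arrow from every free root to every root. We say that two arrows are \emph{joined} if they lie on a walk consisting of arrows. We begin with two observations.

(a) \emph{Let $\xi$ be an end of $S_t$, and let $\xi',\xi''$ be roots. If $t=Q$, or $\sigma\le\rho_{t+1}$ between $\xi'$ and $\xi''$, then $(\xi,\xi')$ and $(\xi,\xi'')$ are joined.} Indeed, by \eqref{eq:rho}, we can apply Lemma~\ref{le:climb}(2) to $g\sigma$ on the half of $S_t$ that starts at $\xi$, and to $f\sigma$ on the interval from $\xi'$ to $\xi''$. We arrive at an arrow $(\zeta,\xi'')$, where $\zeta$ is in that half and $g\sigma(\zeta)=0$. By (S4), $\zeta$ is adjacent to $\xi$.

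(b) \emph{Let $B$ be some $S_t$ or an expiring lap, and let $\xi'$ be an end of some $S_{t'}$ with $g\sigma(B)\subseteq f\sigma(S_{t'})$. Then $(\min B,\xi')$ and $(\max B,\xi')$ are joined.} Indeed, Lemma~\ref{le:climb}(2) takes the first coordinate to the center of $B$. As $\sigma$ is symmetric on $B$, we can then reflect this walk in the first coordinate, and retrace it in the second.

We start at $(0,0)$. Suppose that, for some $t<Q$, we have reached $(\min S_t,\xi')$, where $\xi'\le o'_t$ is a root. We have $\sigma\le\rho_{t+1}$ at all vertices up to the larger of $o'_t$ and $o_{t^+}$. Using (a), we move the second coordinate to $\min S_{t^+}$. Using (b), we move the first coordinate to $\max S_t$. Using (a) again, we move the second coordinate to $o_{t^+}$, and then we step to $(o_t,o_{t^+})$.

If the first lap of $T_t$ is expiring, then $t\ge\nu-1$, so $\rho_t$ has reached its final value. We cross this lap using (b), with $\xi'=\max S_{t^+}$, and then step back to $o_{t^+}$ in the second coordinate.

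For each remaining lap, the arrows (A2) contain a walk from the pair of first vertices to the pair of last vertices. It is the diagonal if there is no jump. Otherwise, it consists of $C$, the pair of middle vertices, and $C$ reversed. We follow these walks one after another. If $4N$ divides $t$, the first coordinate runs through lap $\infty$ three times, forwards, backwards and forwards, while the second one runs through the two new laps and lap $\infty$. This is possible by (A3), because the second new lap is reversed.

We arrive at $(o'_t,o'_{t^+})$, and step to $(\min S_{t+1},o'_{t^+})$. Repeating this, we eventually reach $(\min S_Q,o'_q)$. From there, (a) and (b) lead to $(\mu,\mu)$.
\end{proof}

Apply Proposition~\ref{pr:realize} to $\varphi$, $\psi=f\sigma$ and $\Gamma$. We get closed sets $F_\xi$, $\xi\in X$, and a non-empty open $\WW\subseteq G$. By \eqref{eq:arrow} and Proposition~\ref{pr:staircase}(1), we have $\WW\subseteq\UU'$.

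\subsection{Itineraries}
Fix $h\in\WW$. An \emph{itinerary} of $x\in P$ is a sequence $\omega=(\omega_t)_{t\in\NN}$ in $X$ such that $h^tx\in F_{\omega_t}$ and $(\omega_t,\omega_{t+1})\in\Gamma$ for all $t$. By Proposition~\ref{pr:realize}(2), every finite sequence with these properties extends to an itinerary of $x$. Any two itineraries of the same point are adjacent in every coordinate.

Suppose that $\omega$ starts in the only lap of $T_0$, which has number $\infty$. There are two possibilities. Either $\omega_t$ is in lap $\infty$ of $T_t$ for all $t$, or there is $\ell\in\NN$ such that $\omega_t$ is in lap $\infty$ of $T_t$ for $t<t_\ell$, and in lap $\ell$ of $T_t$ for $t_\ell\le t<n_\ell$. We say that $\omega$ \emph{takes lap} $\infty$ or $\ell$, respectively. The sign of $\omega_t$ is constant during this time.

We define the \emph{index} $\theta(\omega)$ as follows. If $\omega_0\le o_0$, put $\theta(\omega)=0$. If $\omega$ takes lap $\ell<\infty$, let $\theta(\omega)$ be $\ell$, $\ell+\frac12$ or $\ell+1$, according as $\omega_{t_\ell}$ lies before, at, or after the middle vertex of this lap. In all other cases, put $\theta(\omega)=\infty$.

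\begin{lemma}\label{le:adjacent}\leavevmode
\begin{enumerate}
\item Suppose that $\omega$ takes lap $\ell<\infty$, $\omega'$ does not, and $\omega_t,\omega'_t$ are adjacent for $t<n_\ell$. Then $\theta(\omega)=\theta(\omega')$, and $\sigma(\omega_t)=0$ for some $t<n_\ell$.
\item If $\omega,\omega'$ are itineraries of the same point, then their indices are either both infinite, or differ by at most $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We have $\omega'_0\in T_0$. If $\omega'_0=o_0$, then $\omega'_1=o_1$. So $\omega_1$ is the first vertex of lap $0$, and both indices are $0$. The case $\omega'_0=o'_0$ is impossible, because lap $\infty$ would separate the two itineraries at time $t_\ell$.

So we may assume that $\omega'$ takes a lap $\ell'\neq\ell$. Suppose that $\ell<\ell'\le\infty$, and consider time $t_{\ell+1}$. By \eqref{eq:times}, $\omega$ is in lap $\ell$, lap $\ell+1$ is present, and $\omega'$ is in lap $\ell'$ or in lap $\infty$. By adjacency, $\ell'=\ell+1$, $\omega$ is at the last vertex of its lap, and $\omega'$ is at the first vertex of its lap. Hence, both indices are $\ell+1$, and $\sigma$ vanishes at both vertices. For $\ell'<\ell$, the same argument applies at time $t_{\ell'+1}$, with the roles exchanged.

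(2): If both itineraries take the same finite lap, this is clear. If one takes a finite lap that the other does not, use (1). In the remaining case, both indices are in $\{0,\infty\}$. They could differ only if one itinerary started at $o_0$ and the other took lap $\infty$. But then laps $0$ and $1$ would separate them at time $1$.
\end{proof}

Let $\ex(\omega)$ be the least $t$ with $f\sigma(\omega_t)\notin D$, or $\infty$ if there is none.

\begin{lemma}\label{le:bound}
If $\theta(\omega)\le\ell+\frac12$, then $\ex(\omega)\le n_\ell$. If $\theta(\omega)=\ell+\frac12$, then $\ex(\omega)=n_\ell$.
\end{lemma}

\begin{proof}
If $\theta(\omega)=\ell+\frac12$, then $\omega_t$ is a middle vertex for all $t<n_\ell$. By \eqref{eq:arrow} and Lemma~\ref{le:first}(2), $\ex(\omega)=n_\ell$. If $\omega_0\le o_0$, then $\ex(\omega)=0$ by Lemma~\ref{le:D}(3). It remains to show that $\ex(\omega)\le n_\ell$ whenever $\omega$ takes lap $\ell$.

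For an itinerary $\omega'$, put
\[
\Sigma(\omega')=\sigma(\omega'_0)\ldots\sigma(\omega'_{n_\ell-1}).
\]
By \eqref{eq:arrow}, this is a vertex of $O_{n_\ell}$. We need to show that $\Sigma(\omega)$ is not a survivor. As $\hat z=uy^{k_\ell}v$ is a barrier, it suffices to join $\Sigma(\omega)$ to $\rt$ by a walk that avoids $\hat z$.

First, we claim that $\Sigma(\omega')\neq\hat z$ if $\omega'$ takes lap $\ell$. Suppose otherwise. Write $j=j_{k_\ell}$ and $\omega'_t=(\iota,w^t)$ for $t<n_\ell$. Then $w^t$ and $z$ have the same letter with index $j(t)$. We show by induction that $w^t|j(t)=z|j(t)$, which is trivial for $t=0$. If this holds for $t$, then $w^t$ and $z$ have the same prefix of length $j(t)+1$. If $j$ does not jump at $t$, then $w^{t+1}=w^t$, and the statement holds for $t+1$. If it jumps, then $(w^t,w^{t+1})\in C$, and we use Proposition~\ref{pr:pump}(2). For $t=n_\ell-1$, we have $j(t)=n-1$, and we get $w^t=z$. But $z\notin W$, which proves the claim.

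There are finitely many sets $\bigcap_{t<n_\ell}h^{-t}F_{\omega'_t}$, where $\omega'$ ranges over all itineraries. They are closed and non-empty, and they cover the connected space $P$. Hence, there is a finite sequence of itineraries, leading from $\omega$ to one that starts at $0\in X$, in which consecutive terms are adjacent at all times $t<n_\ell$. Let $\omega'$ be the term just before the first one that does not take lap $\ell$. By the claim, $\Sigma(\omega)$ is joined to $\Sigma(\omega')$ by a walk that avoids $\hat z$.

By Lemma~\ref{le:adjacent}(1), $\Sigma(\omega')$ contains the letter $0$. By (S4), it is therefore either $\rt$ or a word of the form $2\ldots2\,1\,0\ldots0$ that ends with $0$. Moving the letter $1$ to the left, one place at a time, we join it to $\rt$ through words whose last label is $0$. None of them is $\hat z$, whose last label is in $D$.
\end{proof}

\begin{proposition}\label{pr:counter}
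Every $h\in\WW$ has a $(\Delta,\nu,N)$-counter.
\end{proposition}

\begin{proof}
For $a\in\frac12\NN\cup\{\infty\}$, let $A_a$ be the set of points that have an itinerary of index $a$. For finite $a$, a bounded initial part of $\omega$ decides whether $\theta(\omega)=a$, and whether $\theta(\omega)\ge a$. So $A_a$ and $\bigcup_{b\ge a}A_b$ are closed. By Lemma~\ref{le:adjacent}(2), $A_a\cap A_b=\emptyset$ if $a$ is finite and $b>a+\frac12$.

Let $\xi_*$ be the middle vertex of the lap of $T_0$. By Proposition~\ref{pr:realize}(1), there is a continuous $c\colon P\to[-1,1]$ that equals $1$ on $F_\xi$ for $\xi<\xi_*$, and $-1$ on $F_\xi$ for $\xi>\xi_*$. Since arrows preserve signs, and odd laps are reversed, we have $c=(-1)^\ell$ on $A_\ell$ for $\ell\in\NN$.

Put $\Theta=\ell$ on $A_\ell$, and $\Theta=\infty$ on $A_\infty$. On $A_{\ell+1/2}$, let $\Theta$ be the unique number in $[\ell,\ell+1]$ with $\cos\pi\Theta=c$. These definitions agree on overlaps. The closed sets $A_a$, $a<\infty$, form a locally finite cover of the open set $P\setminus A_\infty$, so $\Theta$ is continuous there. It is also continuous at points of $A_\infty$, because each $\bigcup_{b\le a}A_b$, $a<\infty$, is closed and disjoint from $A_\infty$. Clearly, (C2) holds.

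All fixed points of $h$ lie in $F_0\subseteq A_0$, and $\emptyset\neq F_\mu\subseteq A_\infty$. This gives (C1).

If $\Theta(x)\le\ell$, then $x$ has an itinerary $\omega$ of index at most $\ell+\frac12$. If $\ell<\Theta(x)<\ell+1$, then it has one of index $\ell+\frac12$. By Proposition~\ref{pr:staircase}(2), Lemma~\ref{le:exit} applies to the sequence $a_t=\bar pf\sigma(\omega_t)$, whose exit time is $\ex(\omega)$. So (C3) and (C4) follow from Lemma~\ref{le:bound}.
\end{proof}

Applying the construction to $\kappa$ and to $\kappa+1$, we obtain the two refinements that cannot be amalgamated.

\begin{corollary}\label{co:two}
For every non-empty open $\UU'\subseteq\UU$, there are $\Delta$, $\nu$, $N\ge4$, and non-empty open sets $\WW_0,\WW_1\subseteq\UU'$ such that every element of $\WW_i$ has a $(\Delta,\nu+iN,N)$-counter, $i=0,1$.
\end{corollary}

\section{Conjugacy classes in the homeomorphism group of the pseudo-arc}

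It remains to run the argument for the necessity of Rosendal's criterion (cf.\ \cite[Section 4]{Ma}).

\begin{theorem}\label{th:main}
Every conjugacy class in $\Homeo(P)$ is meager. In particular, $\Homeo(P)$ does not have the strong Rokhlin property.
\end{theorem}

\begin{proof}
By \cite{BM}, $G$ has a dense conjugacy class. Conjugacy classes are analytic, so by the topological zero-one law \cite[Theorem 8.46]{Ke}, each of them is meager or comeager. Suppose that one is comeager. Then it contains some $h\in\UU$.

Choose an open neighborhood $V$ of the identity such that $khk^{-1}\in\UU$ and $|pk-p|<\eps/2$ for all $k\in V$. Countably many left translates of $V$ cover $G$, so the set $\{khk^{-1}:k\in V\}$ is non-meager. Hence, it is dense in some non-empty open $\UU'\subseteq\UU$.

Let $\WW_0,\WW_1\subseteq\UU'$ be given by Corollary~\ref{co:two}, and choose $k_i\in V$ with $h_i=k_ihk_i^{-1}\in\WW_i$. For $k=k_1k_0^{-1}$, we have $h_1=kh_0k^{-1}$. Moreover, $|pk_1-pk_0|<\eps$, so $|pk-p|<\eps$. This contradicts Proposition~\ref{pr:incompatible}.
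\end{proof}

\begin{corollary}
Homeomorphisms of the pseudo-arc cannot be classified up to conjugacy by real numbers, even generically: there are no comeager $A\subseteq\Homeo(P)$ and conjugacy-invariant Borel function $\Homeo(P)\to\RR$ that separates non-conjugate elements of $A$.
\end{corollary}

\begin{proof}
By the zero-one law, such a function is constant on a comeager set. The intersection of this set with $A$ would be contained in a single conjugacy class.
\end{proof}

\end{document}
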